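# Fluctuations of the Hannay–Ozorio sum rule at all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hannay–Ozorio sum rule states that the points of period $\tau$ of a chaotic map, weighted by their inverse stability determinants, fill phase space uniformly. Elton, Lakshminarayan and Tomsovic worked out its local fluctuations for one piecewise linear map. Here the problem is treated for every smooth area-preserving Anosov map of the two-torus with non-uniform stretching. The $p$th moment of the local error vanishes precisely down to a scale set by the Rényi entropy of order $p$. Typical regions obey the rule down to a smaller scale, set by the Lyapunov exponent, where it fails with a Gaussian profile. If the map has a nontrivial Pollicott–Ruelle resonance, the exact exponent of every moment of the smoothed sum is found at every exponential scale. The optimal rate of equidistribution for Hölder observables follows. For the lazy baker map, the known variance law is shown to be the first of three regimes, and the global convergence boundary is corrected.

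## I. INTRODUCTION

Semiclassical theories often replace a sum over long classical orbits by a phase space average. The prototype is the sum rule of Hannay and Ozorio de Almeida [1]: the fixed points of the $\tau$th iterate of a chaotic map, weighted by their inverse stability determinants, become uniformly distributed as $\tau\to\infty$. The weights differ from one another by exponentially large factors. It is therefore not obvious how small a region can be before the rule fails, or how large the error is until then.

Elton, Lakshminarayan and Tomsovic [2] studied these questions for a piecewise linear lazy baker map [3], the SR map. On boxes of area $4^{-k}$ they found corrections that depend strongly on location, with a variance proportional to $2^{-\tau}(5/4)^{2k}$. From this they inferred a global convergence boundary at area $2^{-3.1\tau}$. They also asked whether the leading Pollicott–Ruelle resonance governs such corrections in general.

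Rigorous work has mostly concerned fixed observables. Equidistribution goes back to Bowen [4], and trace formulas relate the corrections to resonances [5,6]. O'Hare [7] proved exponential convergence for Lipschitz observables of toral Anosov maps, and there are related results for subshifts [8] and contact flows [9]. Such bounds reach regions of area $e^{-\epsilon\tau}$ for some $\epsilon>0$, but do not identify the best scale or rate. Sharp results exist for closed geodesics in constant curvature [10,11], where stretching is uniform. I know of no determination of the optimal scales or the fluctuation exponents for a nonlinear map.

This paper determines them for smooth area-preserving Anosov maps of the two-torus. The answers involve only the pressure function $P(q)$ and the modulus $\rho$ of the leading resonance. A small region has a resolution time $T$, and the relative error of the sum rule there is of size $\rho^{\tau-T}$ (Result 1). This leads to the exponents of all moments (Result 2) and to the convergence boundaries (Result 3). It also shows that the optimal rate in O'Hare's theorem is $\max\{\rho,e^{P(3/2)}\}$ for the determinant weights (Result 4).

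Section II fixes notation and lists the facts taken from the literature. Section III reduces a local periodic orbit sum to a correlation function. Section IV derives the statistical results, and Sect. V returns to the SR map. Two technical estimates are proved in the appendices.

## II. MEASURES OF CHAOS AND OF CONVERGENCE

### A. Basic quantities

Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\mathbb R^2/\mathbb Z^2$ that preserves area. Let $\psi$ be the logarithm of its stretching factor along the unstable direction. In an adapted metric, $\psi$ is Hölder continuous and $0<\psi_-\le\psi\le\psi_+$. Write
$$S_i^j(x)=\sum_{i\le l<j}\psi(f^lx).$$
Throughout, $\tau$ is large. The positive constants $c,C$ are independent of $\tau$ and of the location and size of the region considered, and $X\asymp Y$ means $cY\le X\le CY$.

Since area is preserved, $Df^n(x)$ expands and contracts by factors $\asymp e^{\pm S_0^n(x)}$. "Fixed point" means a fixed point of $f^\tau$ unless another map is named. The sum rule concerns the measure
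$$\mu_\tau=\sum_{f^\tau z=z}w_z\delta_z,\qquad w_z=\frac1{|\det(Df^\tau(z)-1)|}\asymp e^{-S_0^\tau(z)}.\tag{1}$$
Four groups of standard facts are used.

*Hyperbolic geometry* [12,13]. The map is expansive and has the shadowing and specification properties. In particular, every orbit segment of length at most $\tau-C$ is closely followed by a fixed point. For a small fixed $\epsilon_0$, let $D(x;b,a)$ be the set of $y$ with $|f^iy-f^ix|<\epsilon_0$ for $-b\le i\le a$. On this set $S_{-b}^a$ varies by $O(1)$. Local product structure and bounded distortion give
$$\operatorname{diam}D(x;b,a)\le C\big(e^{-S_0^a(x)}+e^{-S_{-b}^0(x)}\big).\tag{2}$$

*Pressure* [4,12–14]. Let $P(q)$ be the topological pressure of $-q\psi$, and $\mathsf m_q$ its equilibrium measure. For each real $q$,
$$\mathsf m_q\big(D(x;b,a)\big)\asymp e^{-qS_{-b}^a(x)-(a+b)P(q)},\qquad Z_\tau(q):=\sum_zw_z^q\asymp e^{\tau P(q)}.\tag{3}$$
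The measure $\mathsf m_1$ is the area, and $P(1)=0$. The function $P$ is analytic, and $\chi_q=-P'(q)$ lies in $[\psi_-,\psi_+]$. The Lyapunov exponent is $\lambda=\chi_1$.

It is assumed that stretching is non-uniform, meaning that not all periodic orbits have the same stability exponent. Then $P''>0$. Put $\sigma^2=P''(1)$. The Rényi entropies
$$K_p=-\frac{P(p)}{p-1},\qquad p>1,$$
decrease strictly from $\lambda$ to a limit $K_\infty$.

*Mixing* [12,15]. There is a Markov partition of diameter less than $\epsilon_0$, and a $\theta_0<1$, with the following property. If $E$ and $F$ are unions of cylinders on time intervals separated by $l$ steps, their areas satisfy
$$|E\cap F|=|E|\,|F|\,\big(1+O(\theta_0^l)\big).\tag{4}$$
The forward and backward Birkhoff sums of $\psi-\lambda$ obey the functional central limit theorem with variance $\sigma^2$.

*Resonances* [16]. Let
$$\mathcal C_n(A_1,A_2)=\int A_1\,(A_2\circ f^n)-\int A_1\int A_2 .$$
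For every $\epsilon>0$ there is an $N$ such that
$$\mathcal C_n(A_1,A_2)=\sum_{\epsilon\le|\zeta|<1}\zeta^nQ_\zeta(n;A_1,A_2)+O\big(\epsilon^n\|A_1\|_{C^N}\|A_2\|_{C^N}\big).\tag{5}$$
The sum runs over finitely many resonances $\zeta$. Each $Q_\zeta$ is a polynomial in $n$ whose coefficients are bounded bilinear forms on $C^N$, not all zero on smooth functions.

Let $\rho$ be the largest of the moduli $|\zeta|$, with $\rho=0$ if there are none. Generic analytic area-preserving perturbations of a cat map have $\rho>0$ [17]. For every $\bar\rho>\rho$ there is an $N$ with
$$|\mathcal C_n(A_1,A_2)|\le C\bar\rho^{\,n}\|A_1\|_{C^N}\|A_2\|_{C^N}.\tag{6}$$
If $\rho>0$, there are smooth real $A_1,A_2$ and an integer $J$ such that
$$\max_{0\le j\le J}|\mathcal C_{n+j}(A_1,A_2)|\ge c\rho^n\quad\text{for all large }n.\tag{7}$$
Indeed, choose them so that $Q_\zeta\ne0$ for some $|\zeta|=\rho$. A suitable polynomial in the shift $n\mapsto n+1$ then turns the sum in Eq. (5) into $\zeta^n$.

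### B. Measuring local fluctuations

A *window* is a Riemann integrable function $\phi\ge0$ with integral one and compact support in the open unit disc. For $r\le1/4$ put
$$\phi_r(y)=r^{-2}\phi(y/r),\qquad V=r^2,\qquad L=\ln(1/V).$$
The normalized local sum and its moments are
$$R(x)=\sum_zw_z\phi_r(z-x),\qquad \mathcal M_p=\int|R(x)-1|^p\,dx.\tag{8}$$
If $\phi$ is the indicator of the centered unit square, $R(x)$ is the Hannay–Ozorio sum over a box of area $V$, divided by $V$. The sum rule predicts $R=1$.

## III. PERIODIC ORBITS IN A SMALL REGION

### A. The resolution time

Let $a(x,r)$ and $b(x,r)$ be the least positive integers with $S_0^a(x)\ge\ln(1/r)$ and $S_{-b}^0(x)\ge\ln(1/r)$. They are the times needed to stretch the disc $B(x,r)$ to unit length, forward and backward. The *resolution time* is
$$T(x,r)=a(x,r)+b(x,r).$$
Thus $S_{-b}^a(x)=L+O(1)$, and changing $r$ by a bounded factor changes $T$ by $O(1)$. Four properties are needed. In them $\kappa\ge1$ is any fixed constant.

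**(T1)** *If $|y-x|\le\kappa r$, then for $0\le i\le a(x,r)$,*
$$|f^iy-f^ix|\le Ce^{S_0^i(x)}|y-x|,\qquad S_0^i(y)=S_0^i(x)+O(1).\tag{9}$$
*The same holds backward in time, and so $T(y,r)=T(x,r)+O(1)$.*

To see this, let $\ell_i$ be the length of the $i$th image of the segment from $x$ to $y$. If $\gamma$ is a Hölder exponent of $\psi$, then
$$\ell_i\le C|y-x|\exp\Big(S_0^i(x)+C\sum_{l<i}\ell_l^\gamma\Big).$$
Suppose $|y-x|\le cr$ with $c$ small. The numbers $|y-x|e^{S_0^i(x)}$ grow at least geometrically and are still small at $i=a$. Induction therefore keeps the inner sum small, which gives Eq. (9). A chain of boundedly many such segments handles general $\kappa$.

**(T2)** *For every real $q$,*
$$\int e^{-P(q)T(x,r)}\,dx\asymp V^{1-q}.\tag{10}$$

Equations (2) and (9) give $B(x,cr)\subset D(x;b,a)\subset B(x,Cr)$. By Eq. (3), it follows that $\mathsf m_q(B(x,r))\asymp V^qe^{-P(q)T(x,r)}$. The integral of the left side over $x$ is $\pi V$, which proves Eq. (10). This is the usual calculation in the multifractal analysis of Gibbs measures [18].

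**(T3)** *If $T(x,r)\le\tau+H$, then $\mu_\tau(B(x,\kappa r))\le C_HV$. There is an $H_0$ such that $B(x,\kappa r)$ contains at most one fixed point when $T(x,r)\ge\tau+H_0$.*

For the first claim, take $H\ge0$ an integer and surround each fixed point $z$ in the disc by $D(z;b,\tau+H-b)$. These sets are disjoint by expansivity. They lie in $B(x,Cr)$ by Eqs. (2) and (9), and have areas at least $c_Hw_z$ by Eq. (3).

For the second claim, Eq. (9) keeps two points of the disc within $Ce^{-\psi_-H_0/2}$ of each other for $-b+H_0/2\le i\le a-H_0/2$. These times cover a full period. If $H_0$ is large, two such fixed points coincide by expansivity.

**(T4)** *For a fixed point $z$ with $T=T(z,r)$, the number $\ln(w_z/V)$ lies between $\psi_-(T-\tau)$ and $\psi_+(T-\tau)$, up to $O(1)$.*

This follows by subtracting $S_{-b}^{\tau-b}(z)=-\ln w_z+O(1)$ from $S_{-b}^a(z)=L+O(1)$.

### B. Reduction to a correlation function

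The window determines the motion of an orbit for $T$ steps of its period. The aim here is to show that the remaining steps act as an ordinary correlation function.

Fix a smooth window and smooth functions $A_1,A_2$. Take integers
$$m\ge0,\qquad a\ge a(x,r)+m,\qquad b\ge b(x,r)+m,\qquad n=\tau-a-b\ge1,$$
and consider the observable
$$g(y)=\phi_r(y-x)\,A_1(f^ay)\,A_2(f^{-b}y).\tag{11}$$

Smoothing the delta function in a periodic orbit sum is a familiar device [19]. Here the smoothing is done at the times $a$ and $-b$, so that its width can be chosen independently of $r$. Insert kicks $t=(t_1,t_2)\in\mathbb R^4$ at these times:
$$f_t(y)=f^b\big(f^n(f^ay+t_1)+t_2\big).$$

Appendix A provides a $t_0>0$, depending only on $f$, such that for $|t|<t_0$ the fixed points of $f_t$ are exactly the continuations $z(t)$ of those of $f^\tau$. With $w_z(t)=|\det(Df_t(z(t))-1)|^{-1}$, they satisfy, for every $j\ge1$,
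$$\begin{gathered}
|\partial_t^jz(t)|\le C_j\big(e^{-S_0^a(z)}+e^{-S_{-b}^0(z)}\big),\\
|\partial_t^jf^az(t)|+|\partial_t^jf^{-b}z(t)|\le C_j,\qquad w_z(t)+|\partial_t^jw_z(t)|\le C_jw_z .
\end{gathered}\tag{12}$$
Also, $S_0^a$ and $S_{-b}^0$ differ by $O(1)$ between $z$ and $z(t)$.

Put $I(t)=\sum_zw_z(t)g(z(t))$. If $z(t)\in B(x,r)$ for some $t$, then by (T1) both $S_0^a(z)$ and $S_{-b}^0(z)$ exceed $\ln(1/r)-C$. Hence $|\partial_t^jz(t)|\le C_jr$ and $z\in B(x,Cr)$. These factors of $r$ cancel the factors $1/r$ that come from differentiating the window. By (T3),
$$|\partial_t^jI|\le C_jV^{-1}\mu_\tau(B(x,Cr))\le C_j' .$$

Given an integer $M$, choose a smooth even function $\eta$ on $\mathbb R^2$, supported in the disc of radius $t_0/2$, with integral one and vanishing moments of orders $1,\dots,M-1$. Let $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$ for $\delta\le1$. Taylor's theorem gives
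$$\mu_\tau(g)=I(0)=\int I(t)\,\eta_\delta(t_1)\eta_\delta(t_2)\,dt+O(\delta^M).$$

Now use the map
$$(y,v)\mapsto t=(v-f^ay,\;f^{-b}y-f^nv).$$
The preimages of $t$ correspond to the fixed points $y$ of $f_t$. Since $f^b$ preserves area, the Jacobian at such a point is $|\det(Df_t(y)-1)|$. The change of variables thus absorbs the weights exactly, and the integral equals
$$\iint g(y)\,\eta_\delta(v-f^ay)\,\eta_\delta(f^{-b}y-f^nv)\,dv\,dy .$$
The $v$ integral is one plus a correlation function. Therefore
$$\mu_\tau(g)-\int g=\int\phi_r(y-x)\,U(f^ay,f^{-b}y)\,dy+O(\delta^M),\tag{13}$$
where
$$U(Y,Y')=A_1(Y)A_2(Y')\,\mathcal C_n\big(\eta_\delta(\cdot-Y),\eta_\delta(\cdot-Y')\big).$$

Let $\rho<\rho_1<\bar\rho<1$, and let $N$ be the order given by Eq. (6) for $\rho_1$. It does not depend on $M$. Then
$$\|U\|_{C^1}\le C\rho_1^n\delta^{-2N-5},$$
and
$$\iint U=\mathcal C_n(A_1*\eta_\delta,A_2*\eta_\delta)=\mathcal C_n(A_1,A_2)+O(\delta^M).$$
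Appendix B shows that, for some $\theta_1<1$ depending only on $f$,
$$\int\phi_r(y-x)\,U(f^ay,f^{-b}y)\,dy=\iint U+O\big(\theta_1^m\|U\|_{C^1}\big).\tag{14}$$

Choose $\delta^M=\theta_1^m\rho_1^n$. The total error is then $O\big((\theta_1^m\rho_1^n)^{1-(2N+5)/M}\big)$. Taking $M$ large and $\theta=\theta_1^{1/2}$ gives the basic relation
$$\mu_\tau(g)-\int g=\mathcal C_n(A_1,A_2)+O\big(\theta^m\bar\rho^{\,n}\big).\tag{15}$$
It holds for every $\bar\rho>\rho$, uniformly in $x,r,m,a,b,n$. Note that $\theta$ does not depend on $\bar\rho$.

## IV. STATISTICAL RESULTS

### A. Local fluctuations

Let the window be smooth. Equation (15) with $A_1=A_2=1$, $m=0$, $a=a(x,r)$ and $b=b(x,r)$ bounds $|R(x)-1|$ by $C\bar\rho^{\,\tau-T}$ when $T<\tau$. Property (T3) covers $T=\tau$.

Since $R-1$ may change sign, a matching lower bound requires a local average. Suppose $\rho>0$ and $T(x,r)\le\tau$. Fix $\epsilon>0$, assume $r'=re^{\epsilon\tau}\le1/4$, and set $m=\lfloor\epsilon\tau/(2\psi_+)\rfloor$. Then
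$$4m-2\le T(x,r)-T(x,r')\le2\epsilon\tau/\psi_-+2.\tag{16}$$

Form $g$ as in Eq. (11), with $r'$ in place of $r$, with $A_1,A_2$ from Eq. (7), and with
$$b=b(x,r')+m,\qquad a=a(x,r')+m+j,\qquad 0\le j\le J.$$
By Eq. (16), $n\to\infty$, so $j$ can be chosen to make $|\mathcal C_n(A_1,A_2)|\ge c\rho^n$. Take $\bar\rho$ so close to $\rho$ that $\theta^m(\bar\rho/\rho)^\tau\to0$. Equation (15) then gives
$$\Big|\mu_\tau(g)-\int g\Big|\ge c\rho^n\ge c\rho^{\,\tau-T(x,r')}.\tag{17}$$

The function $g$ varies slowly on the scale $r$. Indeed, $|D^jf^a(y)|\le C_je^{jS_0^a(y)}$ by induction on $j$, since for $j\ge2$ the chain rule bounds the left side by $C\sum_{i<a}e^{S_i^a+jS_0^i}$. The same holds for $f^{-b}$. With (T1), this gives
$$\|g\|_{C^j}\le C_j\,r'^{-2}\big(e^{\psi_+m}/r'\big)^j\le C_j\,r'^{-2}\big(re^{\epsilon\tau/2}\big)^{-j}.\tag{18}$$

Let $W$ denote convolution with $\phi_r$. For any bounded function $h$,
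$$\mu_\tau(Wh)-\int Wh=\int h\,(R-1).\tag{19}$$
Put $h=\sum_{j<j_0}(1-W)^jg$, so that $g=Wh+(1-W)^{j_0}g$. For large $\tau$ all these functions are supported in $B(x,2r')$, and Eq. (18) gives
$$\|(1-W)^jg\|_\infty\le C_jr'^{-2}e^{-j\epsilon\tau/2}.$$
Using Eq. (19) for $Wh$ and (T3) for the remainder,
$$\Big|\mu_\tau(g)-\int g\Big|\le Cr'^{-2}\int_{B(x,2r')}|R-1|+Ce^{-j_0\epsilon\tau/2}.$$
If $j_0$ is chosen with $e^{-j_0\epsilon/2}<\rho$, the last term is negligible compared with Eq. (17). This proves the following.

**Result 1.** *Let the window be smooth and $T(x,r)\le\tau$. For every $\bar\rho>\rho$,*
$$|R(x)-1|\le C\bar\rho^{\,\tau-T(x,r)}.\tag{20}$$
*If $\rho>0$, $\epsilon>0$ is fixed and $r'=re^{\epsilon\tau}\le1/4$, then for large $\tau$,*
$$\frac1{|B(x,2r')|}\int_{B(x,2r')}|R-1|\ \ge\ c\rho^{\,\tau-T(x,r')}.\tag{21}$$

By Eq. (16), the exponential rates in the two bounds agree as $\epsilon\to0$ and $\bar\rho\to\rho$. The leading resonance is therefore present near every resolved location, and the location enters only through $T$.

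### B. Moments

Unresolved regions contribute through individual orbits. Fix a large $H$ and call a fixed point *heavy* if $w_z\ge HV$. By (T4) and (T3), no other fixed point lies within $2r$ of a heavy one. The discs $B(z,r)$ around the heavy points are thus disjoint, and on each of them $R(x)=w_z\phi_r(z-x)$.

Let $\mathcal U$ be the union of these discs. For any window and $p\ge1$,
$$\int_{\mathcal U}|R-1|^p=\big(\|\phi\|_p^p+O(1/H)\big)\,V^{1-p}\sum_{\rm heavy}w_z^p.\tag{22}$$
Outside $\mathcal U$, (T3) gives $R\le C_H$. With $X_q=V^{1-q}e^{\tau P(q)}$, Eq. (3) implies
$$V^{1-p}\sum_{\rm heavy}w_z^p\le CX_q\quad(q\ge p),\qquad V^{1-p}\!\!\sum_{\rm not\ heavy}\!\!w_z^p\le C_HX_q\quad(q\le p).\tag{23}$$

Now let the window be smooth, and define $q_p>1$ by
$$P(q_p)=p\ln\rho ,$$
with $q_p=\infty$ if $\rho=0$. For $1\le q<q_p$, Eq. (20) and the bound on $R$ give $|R-1|^p\le Ce^{P(q)(\tau-T)}$ outside $\mathcal U$. Integrating with Eq. (10) gives, uniformly in $r$,
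$$\mathcal M_p\le C(X_q+X_{q'}),\qquad 1\le q<q_p,\quad q'\ge p.\tag{24}$$

Suppose next that $\rho>0$ and $L/\tau\to\nu\in(0,\infty)$. The growth rate of $X_q$ is the strictly convex function
$$E(q)=P(q)+(q-1)\nu,\qquad E'(q)=\nu-\chi_q .$$
There are two lower bounds for $\underline{\mathcal E}=\liminf\tau^{-1}\ln\mathcal M_p$.

First, if $\nu>\chi_p$, then $E(q)<E(p)$ for $q$ slightly below $p$. By Eq. (23), the heavy points carry almost all of $Z_\tau(p)$. Equation (22) gives
$$\underline{\mathcal E}\ge E(p)\qquad(\nu>\chi_p).\tag{25}$$

Second, raise Eq. (21) to the power $p$, apply Jensen's inequality, and integrate over $x$. With Eq. (16), this gives for every small $\epsilon$
$$\mathcal M_p\ge ce^{-C\epsilon\tau}\int_{T\le\tau}\rho^{\,p(\tau-T)}dx,\tag{26}$$
where $C$ is independent of $\epsilon$.

To estimate the integral, give $x$ the probability density proportional to $e^{-P(q)T}$. By Eq. (10), the mean of $e^{[P(q)-P(q')]T}$ is then $\asymp e^{(q'-q)L}$. Markov's inequality, with $q'$ on either side of $q$, shows that $T/L\to1/\chi_q$ in probability. Hence the set on which $|T/L-1/\chi_q|<\epsilon$ has area at least
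$$c\exp\big(L[\,q-1+P(q)/\chi_q-C\epsilon\,]\big).$$
If $\chi_q>\nu$ and $\epsilon$ is small, this set lies in $\{T\le\tau\}$. Inserting it in Eq. (26) and letting $\epsilon\to0$ gives
$$\underline{\mathcal E}\ge E(q)+\Big(1-\frac\nu{\chi_q}\Big)\big[P(q_p)-P(q)\big]\qquad(\chi_q\ge\nu).\tag{27}$$
The case $\chi_q=\nu$ follows by continuity. The last term vanishes if $q=q_p$ or $\chi_q=\nu$.

These bounds match Eq. (24), as follows.

If $q_p\ge p$, Eq. (24) bounds the growth rate by the minimum of $E$ on $[p,q_p]$. For $\nu\le\chi_{q_p}$ the minimum is at $q_p$, and for $\chi_{q_p}\le\nu\le\chi_p$ it is where $\chi_q=\nu$. Equation (27) attains it in both cases. For $\nu>\chi_p$ it is at $p$, and Eq. (25) attains it.

If $q_p<p$, Eq. (24) gives the bound $\max\{E(q_p),E(p)\}$. When $E(q_p)\ge E(p)$, strict convexity forces $E'(q_p)<0$, and Eq. (27) applies with $q=q_p$. Otherwise $E'(p)>0$, and Eq. (25) applies.

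**Result 2.** *Let the window be smooth, $\rho>0$, $1\le p<\infty$, and $V=e^{-\nu\tau+o(\tau)}$ with $\nu>0$. Then*
$$\lim_{\tau\to\infty}\frac{\ln\mathcal M_p}{\tau}=
\begin{cases}\displaystyle\min_{p\le q\le q_p}\big[P(q)+(q-1)\nu\big],&q_p\ge p,\\[3mm]
\displaystyle\max_{q\in\{q_p,\,p\}}\big[P(q)+(q-1)\nu\big],&q_p<p.\end{cases}\tag{28}$$

For small $\nu$ this is the resonance law $\rho^{p\tau}V^{1-q_p}$. For large $\nu$ it is the contribution $V^{1-p}Z_\tau(p)$ of isolated orbits. When $q_p>p$, an intermediate regime lies between the two, dominated by the rare locations with $T\approx\tau$. When $q_p<p$, the two laws meet at a corner.

### C. Convergence boundaries

The boundaries do not require a smooth window or $\rho>0$. Any window lies between two smooth nonnegative functions whose integrals are arbitrarily close to one. Equation (20) therefore shows that
$$\omega(H):=\sup\{|R(x)-1|:\ T(x,r)\le\tau-H\}\to0\quad\text{as }H\to\infty,\tag{29}$$
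where the supremum is over $x$, $r$ and $\tau$.

Consider first $1<p<\infty$, and take $q=(1+p)/2$. By Eq. (10), the set $\{T>\tau-H\}$ has area at most $C_HX_q$. Together with Eqs. (22) and (23), this gives
$$\mathcal M_p=\big(\|\phi\|_p^p+O(1/H)\big)V^{1-p}Z_\tau(p)+O\big(\omega(H)^p\big)+O_H(X_q).$$
Strict convexity of $P$ gives $X_q\le e^{-c\tau}X_p^{1/2}\le e^{-c\tau}(1+X_p)$. All three errors are thus $o(1+X_p)$, as is seen by letting first $\tau\to\infty$ and then $H\to\infty$.

For uniform convergence, let $w_{\max}$ be the largest weight. The inequalities $w_{\max}^p\le Z_\tau(p)\le w_{\max}^{p-1}Z_\tau(1)$ show that $w_{\max}=e^{-K_\infty\tau+o(\tau)}$. Clearly $\sup R\ge cw_{\max}/V$.

Conversely, suppose $T(x,r)\ge\tau-H$ for some $x$. By specification, some fixed point follows the orbit of $f^{-b}x$ for $\tau-H-C$ steps, and its weight is at least $c_HV$. So $w_{\max}/V\to0$ forces $\tau-\sup_xT\to\infty$, and Eq. (29) applies everywhere.

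Finally, consider a typical location. The distribution of $T$ follows from a random change of time, as in the work of Leplaideur and Saussol on the measure of small balls [20]. One has
$$L-\lambda T=\sum_{-b\le i<a}\big(\psi(f^ix)-\lambda\big)+O(1).$$
By the ergodic theorem, $a$ and $b$ are both asymptotic to $L/2\lambda$ almost everywhere. Tightness in the functional central limit theorem allows them to be replaced by $\lfloor L/2\lambda\rfloor$, with an error $o(\sqrt L)$ in probability. Hence $(L-\lambda T)/(\sigma\sqrt{L/\lambda})$ tends to a standard normal variable, whose distribution function is denoted by $\Phi$.

Suppose $(\lambda\tau-L)/(\sigma\sqrt\tau)\to u$. Both sets $\{T\le\tau\pm\tau^{1/4}\}$ then have area tending to $\Phi(u)$. This includes $u=\pm\infty$, because $T$ is monotone in $L$. On the smaller set, $R\to1$ by Eq. (29).

Outside the larger set, (T1) and (T4) show that any fixed point in the window has weight at least $cV\exp(\psi_-\tau^{1/4})$. Since the total weight is bounded, the discs of radius $r$ around such points cover a vanishing area. Almost all of these windows are therefore empty. To find $\mathcal M_1$, write $|R-1|=2(1-R)_++R-1$, and note that $\int R=Z_\tau(1)\to1$ by Eq. (20) at fixed $r$.

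**Result 3.** *For any window, including a sharp box, and any sequence of areas $V=V(\tau)$, the following hold as $\tau\to\infty$.*

*(a) For $1<p<\infty$,*
$$\mathcal M_p=(1+o(1))\,\|\phi\|_p^p\,V^{1-p}Z_\tau(p)+o(1).\tag{30}$$
*In particular, $\mathcal M_p\to0$ if and only if $Ve^{K_p\tau}\to\infty$.*

*(b) The error $\sup|R-1|$ tends to zero if $V/w_{\max}\to\infty$, and to infinity if $V/w_{\max}\to0$. Here $w_{\max}=e^{-K_\infty\tau+o(\tau)}$.*

*(c) If $(\ln V+\lambda\tau)/(\sigma\sqrt\tau)\to u\in[-\infty,\infty]$, the distribution of $R$ over phase space tends to*
$$\Phi(u)\,\delta_1+\big(1-\Phi(u)\big)\,\delta_0.\tag{31}$$
*The fraction of empty windows tends to $1-\Phi(u)$, and $\mathcal M_1\to2(1-\Phi(u))$.*

Each moment thus has its own boundary. For $K_2<\nu<\lambda$, the sum rule holds in almost all regions of area $e^{-\nu\tau}$ even though its relative variance diverges exponentially.

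### D. Rate of equidistribution

The local estimates also determine how fast the global sum rule converges for observables of finite smoothness. For $\alpha>0$ let
$$\Delta_\alpha(\tau)=\sup\Big\{\Big|\mu_\tau(g)-\int g\Big|:\ \|g\|_{C^\alpha}\le1\Big\}.$$

By Jackson's theorem, such a $g$ equals $\sum_{j\ge0}g_j$, where $g_j$ is a trigonometric polynomial of degree at most $2^j$ with $\|g_j\|_\infty\le C2^{-j\alpha}$. Take a smooth window and $r=c2^{-j}$ with $c$ small. By Bernstein's inequality, $1-W$ has norm at most $1/2$ on these polynomials. Hence $g_j=Wh_j$ with $\|h_j\|_\infty\le2\|g_j\|_\infty$. Equations (19) and (24), with $p=1$ and $q'=q$, give
$$\Delta_\alpha(\tau)\le Ce^{\tau P(q)}\sum_j2^{-j\alpha+2j(q-1)}\le C'e^{\tau P(q)}$$
for all $1\le q<\min\{q_1,1+\alpha/2\}$.

Both restrictions on $q$ are necessary. By (T3) and (T4), the discs $B(z,c\sqrt{w_z})$ are disjoint when $c$ is small. Place in each a rescaled copy of a fixed smooth bump, with maximum $w_z^{\alpha/2}$ at $z$. The sum $g$ of these bumps is bounded in $C^\alpha$, and
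$$\mu_\tau(g)-\int g\ge(1-\pi c^2)\,Z_\tau(1+\alpha/2).$$
If $\rho>0$, take also the function of Eq. (17), with $r'=1/4$ and $\epsilon$ arbitrarily small. Its $C^\alpha$ norm is at most $Ce^{\lceil\alpha\rceil\epsilon\tau/2}$ by Eq. (18), and its error is at least $c\rho^\tau$.

**Result 4.** *For every $\alpha>0$,*
$$\lim_{\tau\to\infty}\Delta_\alpha(\tau)^{1/\tau}=\max\big\{\rho,\ e^{P(1+\alpha/2)}\big\}.\tag{32}$$

## V. THE LAZY BAKER SR MAP

The SR map sends a point $(x_1,x_2)$ of the unit square to $(2x_1,x_2/2)$ if $x_1\le1/2$, and to $(1-x_2,x_1)$ otherwise. It is discontinuous, but the inputs to Sects. IV B and IV C can be checked directly.

As in Ref. [2], take binary boxes of area $V=4^{-k}$ and omit the marginal orbit of period two. The origin is assigned to the corner box, and no other periodic point lies on a box edge. Let $R$ be the sum over a box divided by $V$, and let $\mathcal M_p$ be the average of $|R-1|^p$ over boxes.

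The return map to the left half is a folded baker map with two branches. The short branch $(2x_1,x_2/2)$ takes one step, and the long branch $(1-2x_1,1-x_2/2)$ takes three. A box in the left half is specified by a word of $2k-1$ branches. A box in the right half is rotated rigidly onto one in the upper left quarter, whose most recent branch is long.

Let $T$ be the duration of the word. For a randomly chosen box,
$$T=2k-1+2(s+s'),$$
where $s$ is binomial with parameters $(2k-2,1/2)$, and $s'\in\{0,1\}$ is independent of $s$ and equals one with probability $3/4$.

Define $P(q)=\ln\beta$, where $\beta>0$ solves
$$2^{-q}(\beta^{-1}+\beta^{-3})=1.\quad\text{Then}\quad\chi_q=\frac{1+\beta^2}{3+\beta^2}\,\ln2.\tag{33}$$
The renewal theorem gives $Z_\tau(q)\asymp\beta^\tau$, and the binomial theorem gives Eq. (10). The de Moivre–Laplace theorem gives the normal limit of $T$, with $\lambda=\frac12\ln2$ and $\sigma^2=\frac18(\ln2)^2$.

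An orbit with $m$ branches has multiplier $\Lambda=\pm2^m$, each long branch contributing a minus sign. Its weight is $|\Lambda|^{-1}(1-\Lambda^{-1})^{-2}$. Thus (T4) holds with $\psi_-=\frac13\ln2$ and $\psi_+=\ln2$. A box with $T\ge\tau$ contains at most one fixed point. Specification amounts to padding a word with short branches.

If $n=\tau-T\ge0$, the fixed points in a box correspond to the words of duration $n$. The resulting sum was found in Ref. [2], and is recalled here. Expand the weight as $|\Lambda|^{-1}(1+2\Lambda^{-1}+O(\Lambda^{-2}))$. The first term contributes $2u_n$ to $R$, where
$$u_n=\tfrac12(u_{n-1}+u_{n-3}),\qquad (u_0,u_1,u_2)=(1,\tfrac12,\tfrac14).$$
The other two terms are controlled by recursions with characteristic polynomials $4\beta^3-\beta^2+1$ and $8\beta^3-\beta^2-1$, all of whose roots have modulus below $0.68$. Hence
$$R-1=-2^{-n/2}\,\frac{\sin((n-1)\vartheta)}{\sin\vartheta}+O(V\,0.68^n),\qquad\cos\vartheta=-\frac1{\sqrt8}.\tag{34}$$

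This gives Eq. (20) with $\rho=2^{-1/2}$, and with it the remaining part of (T3). Since $2\vartheta$ is not a multiple of $\pi$, one of any two adjacent values of $T\le\tau$ gives $|R-1|\ge c\rho^n$ when $V$ is small. The frequencies of adjacent values differ by a factor $O(k)$, so Eq. (26) holds whenever $\nu<\ln2$. This covers every case in which it was used, because $\chi_q<\ln2$.

Results 2 and 3 therefore hold for the SR map, with $\|\phi\|_p=1$. For the variance, $q_2$ corresponds to $\beta=1/2$, so that $q_2=\log_210$ and $\chi_{q_2}=\frac5{13}\ln2$. Let $\beta_2\approx0.7253$ be the real root of $4\beta^3=\beta^2+1$, let $\xi_2=(1+\beta_2^2)/(3+\beta_2^2)\approx0.433$, and let $h_2$ be the binary entropy in bits. Substituting Eq. (33) in Eq. (28) gives the following.

**Result 5.** *For the SR map with $2k/\tau\to\xi>0$,*
$$\lim_{\tau\to\infty}\frac{\log_2\mathcal M_2}{\tau}=
\begin{cases}\xi\log_25-1,&\xi\le5/13,\\[1mm]
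\xi\Big[h_2\Big(\dfrac{1-\xi}{2\xi}\Big)-1\Big],&5/13\le\xi\le\xi_2,\\[2mm]
\xi+\log_2\beta_2,&\xi\ge\xi_2.\end{cases}\tag{35}$$
*The sum rule holds in mean square if and only if $V/\beta_2^\tau\to\infty$, so the boundary lies at $V\approx2^{-0.463\tau}$. If $(\tau-4k)\sqrt{2/\tau}\to u$, a fraction $\Phi(u)$ of the boxes obeys the rule and a fraction $1-\Phi(u)$ is empty.*

After multiplication by $V^2$, the first line of Eq. (35) is the law $2^{-\tau}(5/4)^{2k}$ of Ref. [2]. That law has the correct exponent precisely for $\xi\le5/13$. Beyond this point, its derivation is dominated by boxes with $n<0$, where Eq. (34) does not apply. The boundary $2^{-3.1\tau}$ was obtained by setting the same law equal to a constant. Equation (35) shows that no such boundary occurs, since the absolute variance $V^2\mathcal M_2$ decays exponentially for every $\xi$.

## VI. CONCLUDING REMARKS

For smooth Anosov maps of the two-torus, the question raised in Ref. [2] has a precise answer. When a leading resonance exists, it governs the local error wherever the period exceeds the resolution time, and with determinant weights no second source of corrections overtakes it. The moments over phase space behave differently. For $p>1$, unless $q_p=p$, they leave the resonance law before the convergence boundary is reached, because rare weakly unstable regions take over. The boundaries themselves depend only on the statistics of stretching.

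The exact exponents of Result 2 were proved for smooth windows and $\rho>0$. A sharp edge can add fluctuations of its own, although it does not move the boundaries of Result 3. The proofs also use uniform hyperbolicity and the presence of a single unstable direction. Higher dimensions, flows and mixed phase spaces are not treated here.

## APPENDIX A: KICKED PERIODIC ORBITS

Let $z_i=f^iz$, $i\in\mathbb Z/\tau\mathbb Z$, be a periodic orbit. Seek a kicked orbit $y_i=z_i+u_i$ with $y_i=f(y_{i-1})+\mathbf t_i$, where $\mathbf t_a=t_1$, $\mathbf t_{a+n}=t_2$, and the other $\mathbf t_i$ vanish. The equation is
$$u_i-Df(z_{i-1})u_{i-1}=\mathbf t_i+\mathcal N_i(u),\tag{A1}$$
where $\mathcal N_i(u)$ is the quadratic Taylor remainder of $f$ at $z_{i-1}$, evaluated at $u_{i-1}$.

Split vectors into stable and unstable parts. The operator on the left has the inverse
$$(Gv)_i=\sum_{l\ge0}Df^l(z_{i-l})\,v^s_{i-l}-\sum_{l\ge1}Df^{-l}(z_{i+l})\,v^u_{i+l}.$$
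Give the edge $(l,l+1)$ of the cycle the length $\psi(z_l)$, and let $d(i,j)$ be the resulting distance. By area preservation, both sums decay with this distance, so $|G_{ij}|\le Ce^{-d(i,j)}$. In particular, $G$ is uniformly bounded on $\ell^\infty$ and on $\ell^2$.

Let $d_i$ be the distance from $i$ to the set $\{a,a+n\}$. Then
$$\sum_ie^{-d_i}\le C,\qquad d_0=\min\{S_0^a(z),S_{-b}^0(z)\}.$$
Use the norm $\|u\|=\max_ie^{d_i}|u_i|$, in which $\|G\mathbf t\|\le C|t|$. If $|v_j|\le e^{-2d_j}$ for all $j$, the triangle inequality $d_i\le d(i,j)+d_j$ gives
$$|(Gv)_i|\le Ce^{-d_i}\sum_je^{-d_j}\le C'e^{-d_i}.$$

It follows that $u\mapsto G\mathcal N(u)$ vanishes to second order at zero, and that each of its derivatives is bounded on the unit ball, independently of $z,a,b,n$. The contraction mapping principle, applied to $u=G\mathbf t+G\mathcal N(u)$, gives a smooth solution for $|t|<t_0$ with $u(0)=0$ and
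$$|\partial_t^ju_i|\le C_je^{-d_i}\qquad(j\ge0).$$
Now $z(t)=y_0$, $f^az(t)=y_a-t_1$ and $f^{-b}z(t)=y_{-b}$. This proves the first two bounds in Eq. (12). The statement about Birkhoff sums follows from the Hölder continuity of $\psi$.

Every fixed point of $f_t$ arises in this way. It defines a periodic pseudo-orbit, which is shadowed by an orbit of period $\tau$, and Eq. (A1) has only one solution that is small in $\ell^\infty$. Different $z$ give different $z(t)$ by expansivity.

For the weights, let $\mathcal A(t)$ be the operator $v\mapsto(v_i-Df(y_{i-1})v_{i-1})_i$. Block elimination gives
$$\det\mathcal A(t)=\det\big(1-Df_t(z(t))\big),$$
a form of Hill's formula [21]. Since $G=\mathcal A(0)^{-1}$,
$$w_z/w_z(t)=\big|\det\big(1-G\,D\mathcal N(u(t))\big)\big|.$$
Because $\sum_ie^{-d_i}\le C$, the operator $D\mathcal N(u(t))$ has trace norm $O(|t|)$, and each of its $t$ derivatives has bounded trace norm. After decreasing $t_0$ if necessary, $\operatorname{tr}\ln(1-G\,D\mathcal N)$ is therefore uniformly bounded, together with each of its derivatives. This gives the last bound in Eq. (12).

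## APPENDIX B: A MIXING ESTIMATE

Equation (14) is trivial for $m<3$. Otherwise put $l=\lfloor m/3\rfloor$, $a_0=a(x,r)$ and $b_0=b(x,r)$.

Replace $\phi_r(\cdot-x)$ by its averages over the Markov cylinders on the time interval $[-b_0-l,\,a_0+l]$. By Eqs. (2) and (9), the cylinders that meet $B(x,r)$ have diameter at most $Cre^{-\psi_-l}$. The replacement preserves the integral and has $L^1$ error $O(e^{-\psi_-l})$.

Likewise replace $U$ by its averages over products of two cylinders on $[-l,l]$. This preserves $\iint U$ and has uniform error $O(e^{-\psi_-l}\|U\|_{C^1})$.

The integrand now depends only on the symbols in the three intervals
$$[-b-l,\,-b+l],\qquad[-b_0-l,\,a_0+l],\qquad[a-l,\,a+l],$$
which are separated by at least $l$ steps. Two applications of Eq. (4) show that its integral is $\iint U+O(\theta_0^l\|U\|_\infty)$. This proves Eq. (14) with $\theta_1=\max\{\theta_0,e^{-\psi_-}\}^{1/3}$.
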